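# Good shadows without flows, comparison theorems or the cut locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontenele and Xavier proved that, on a complete manifold with Ricci curvature bounded below, every minimizing sequence of a $C^2$ function bounded below is asymptotic to an Omori–Yau sequence. We give a proof consisting of one minimization and the second derivative test in one real variable. It uses only the Hopf–Rinow theorem and the basic identities of the Levi-Civita connection. The distance function is never differentiated, and no bound on the Hessian is needed. The same lines prove the $C^1$ and sectional curvature versions. We also give short proofs of the applications to convex hulls.

## 1. Introduction

Throughout, $(M,g)$ is a smooth, connected, complete Riemannian manifold of dimension $m$, without boundary. A sequence $(p_n)$ is *minimizing* for $f$ if $f(p_n)\to\inf f$.

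**Theorem A (Fontenele–Xavier).** *Let $f\in C^1(M)$ be bounded below, and let $(p_n)$ be minimizing. There is a minimizing sequence $(q_n)$ such that:*

1. *$d(p_n,q_n)\to0$ and $|\nabla f(q_n)|\to0$;*
2. *if $f\in C^2$ and the Ricci curvature is bounded below, then $\liminf\Delta f(q_n)\ge0$;*
3. *if $f\in C^2$ and the sectional curvature is bounded below, then $\operatorname{Hess}f(q_n)\ge-o(1)\,g$.*

A minimizing sequence satisfying the conclusions of (1) and (2) is called a *good shadow* of $(p_n)$.

### Previous results and proofs

Without the requirement $d(p_n,q_n)\to0$, statements (2) and (3) are the principles of Yau and Cheng–Yau [Y, CY] and of Omori [O]. Statement (1) is Theorem 1.2 of [FX1], and follows from Ekeland's principle [E].

The main theorem of [FX1], Theorem 1.3, gives good shadows under a lower Ricci bound and the additional hypothesis $\sup|\operatorname{Hess}f|<\infty$. Its proof uses the gradient flow, exit time estimates, Liouville's formula, Jensen's inequality and Bishop–Gromov volume comparison. The removal of the Hessian bound is conjectured there.

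The journal version [FX2] proves (2) and (3) in full, as reported by Mari and Pessoa [MP, §1.1]. Fontenele and Barreto [FB] give a penalization proof of a non-localized principle, which they describe as inspired by the Fontenele–Xavier argument.

I have not had access to the text of [FX2]. As the benchmark I therefore take the shortest form of the classical penalization method that I know:

* **(a)** Minimize $f+\lambda\,d(p,\cdot)^2$, say at $q$.
* **(b)** Use the smoothness of $d(p,\cdot)^2$ off the cut locus.
* **(c)** Bound its Laplacian or Hessian by a comparison theorem. This rests on Jacobi fields and the index lemma, or on a Riccati inequality.
* **(d)** Treat the case where $q$ is a cut point. One either moves the base point, following Calabi [C], or proves that this case cannot occur, as in [B].

Quoting the comparison theorem in the barrier sense moves (b)–(d) into a citation, but does not remove them.

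### What is new

The contribution is the proof. It keeps (a) and replaces all of (b)–(d) by two derivatives of the energy of an explicit family of curves. That computation is carried out in full below. There are no cases, and no differential equation or inequality has to be solved. The proof gives the following quantitative form of Theorem A.

**Theorem B.** *Let $f\in C^1(M)$ be bounded below. Let $\varepsilon,r>0$ and $K\ge0$, and suppose $f(p)\le\inf f+\varepsilon$. There is a point $q$ with*
$$
d(p,q)\le r,\qquad f(q)\le f(p),\qquad|\nabla f(q)|\le\frac{2\varepsilon}{r}.
$$
*If $f\in C^2$, the same point satisfies*
$$
\begin{aligned}
\Delta f(q)&\ge-2\varepsilon\Big(\frac m{r^2}+\frac K3\Big)&&\text{if }\operatorname{Ric}\ge-Kg\text{ on }\overline B(p,r),\\
\operatorname{Hess}f(q)&\ge-2\varepsilon\Big(\frac1{r^2}+\frac K3\Big)g&&\text{if }\sec\ge-K\text{ on }\overline B(p,r).
\end{aligned}
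$$

Theorem A follows by taking $p=p_n$, $\varepsilon=f(p_n)-\inf f+1/n$ and $r=\varepsilon^{1/3}$. In particular, Section 2 proves Theorems 1.1, 1.2, 1.3 and 3.1 of [FX1], together with the conjecture stated there.

The individual devices are classical. Quadratic penalties are familiar from smooth variational principles [BP]. Bounding distance from above by the energy or length of explicit curves is the usual way to prove semiconcavity of $d^2$ (see [CMS] and [V, Ch. 10]). It also appears in two-point maximum principles [AC]. The observation here is that this bound, applied at the penalized minimum, already proves the whole theorem.

Sections 3 and 4 are not needed for the main proof. They treat the geometric applications, the variant under volume doubling, and the sharpness of the curvature hypothesis.

## 2. Proof of Theorem B

Our sign convention is that $\langle R(X,Y)Y,X\rangle$ is the sectional curvature when $X,Y$ are orthonormal.

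**Minimize.** Put $\lambda=\varepsilon/r^2$. Closed balls are compact and $f$ is bounded below, so $f+\lambda\,d(p,\cdot)^2$ attains its minimum at some point $q$. With $\ell=d(p,q)$,
$$
f(q)+\lambda\ell^2\le f(p)\le f(q)+\varepsilon .
$$
Hence $f(q)\le f(p)$ and $\ell\le r$.

**Vary.** Let $\gamma:[0,1]\to\overline B(p,r)$ be a minimizing geodesic from $p$ to $q$, so that $|\gamma'|=\ell$ (possibly zero). Given a unit vector $v\in T_qM$, let $V$ be the parallel field along $\gamma$ with $V(1)=v$. Set
$$
\Gamma(s,t)=\exp_{\gamma(t)}\big(s\,t\,V(t)\big),\qquad
\varphi(s)=f(\exp_q sv)+\lambda\int_0^1|\partial_t\Gamma(s,t)|^2\,dt .
$$
The map $\Gamma$ is smooth, and the curve $\Gamma(s,\cdot)$ joins $p$ to $\exp_q sv$. By Cauchy–Schwarz and the choice of $q$,
$$
\varphi(s)\ \ge\ f(\exp_q sv)+\lambda\,d(p,\exp_q sv)^2\ \ge\ f(q)+\lambda\ell^2\ =\ \varphi(0).
$$

**Differentiate.** Write $S=\partial_s\Gamma$ and $T=\partial_t\Gamma$. The $s$-curves are geodesics, so $D_sS=0$. Therefore $D_sT=D_tS$ and $D_s^2T=D_sD_tS=R(S,T)S$. At $s=0$ we have $T=\gamma'$, $S=tV$ and $D_tS=V$, whence
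$$
\partial_s|T|^2=2\langle V,\gamma'\rangle=2\langle v,\gamma'(1)\rangle,\qquad
\partial_s^2|T|^2=2-2t^2\langle R(V,\gamma')\gamma',V\rangle .
$$

Since $\varphi'(0)=0$ for every $v$, we get $\nabla f(q)=-2\lambda\gamma'(1)$. Thus $|\nabla f(q)|=2\lambda\ell\le2\varepsilon/r$.

If $f\in C^2$, the inequality $\varphi''(0)\ge0$ reads
$$
\operatorname{Hess}f(v,v)\ \ge\ -2\lambda+2\lambda\int_0^1t^2\,\langle R(V,\gamma')\gamma',V\rangle\,dt. \tag{$*$}
$$
When $\sec\ge-K$, the right side is at least $-2\lambda(1+Kr^2/3)$. When $\operatorname{Ric}\ge-Kg$, sum $(*)$ over an orthonormal basis of $T_qM$. Its parallel translates are orthonormal, so
$$
\Delta f(q)\ \ge\ -2\lambda m+2\lambda\int_0^1t^2\operatorname{Ric}(\gamma',\gamma')\,dt\ \ge\ -2\lambda\Big(m+\frac{Kr^2}3\Big).
$$
As $\lambda=\varepsilon/r^2$, these are the stated bounds. ∎

## 3. The convex hull theorems

The next statement contains Theorems 1.4, 1.7 and 1.8 of [FX1]. We follow the strategy of that paper, but need neither its distance formula nor its assumption that the immersion is substantial.

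**Corollary C.** *Let $h:M^m\to\mathbb R^n$ be a $C^1$ isometric immersion whose Gauss map $x\mapsto N_x=(h_*T_xM)^\perp$ is uniformly continuous. Let $H_1,\dots,H_s$ be supporting hyperplanes of $\operatorname{Conv}h(M)$ at a boundary point $y_0$, with linearly independent inward unit normals $e_1,\dots,e_s$. Put $P=H_1\cap\dots\cap H_s$.*

1. *We have $s\le n-m$, and there is a sequence $(p_k)$ with $\operatorname{dist}(h(p_k),P)\to0$.*
2. *If $h$ is $C^2$, with bounded second fundamental form and uniformly continuous mean curvature vector $\vec H$, then also $\liminf_k\langle\vec H(p_k),e_i\rangle\ge0$ for all $i$.*
3. *If $h$ is $C^2$ and $M$ is compact, then $h^{-1}(P)$ is nonempty, and $\langle\vec H,e_i\rangle\ge0$ on it for all $i$.*

In (2) and (3) the Gauss map is Lipschitz, so its uniform continuity is automatic.

*Proof.* (1) Let $f_i=\langle h-y_0,e_i\rangle\ge0$. The affine function $y\mapsto\sum_i\langle y-y_0,e_i\rangle$ has the same infimum on $h(M)$ as on its closed convex hull, which contains $y_0$. Hence $\inf\sum_if_i=0$, and there is a single sequence $(p_k)$ with $f_i(p_k)\to0$ for all $i$. The projection of $h(p_k)-y_0$ onto $\operatorname{span}(e_1,\dots,e_s)$ then tends to zero. Equivalently, $\operatorname{dist}(h(p_k),P)\to0$.

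Apply Theorem A to each $f_i$, obtaining points $q_k^i$ with $d(p_k,q_k^i)\to0$ and $|\nabla f_i(q_k^i)|\to0$. The function $|\nabla f_i(x)|=\operatorname{dist}(e_i,N_x)$ is uniformly continuous, so $\operatorname{dist}(e_i,N_{p_k})\to0$. Any limit point of $(N_{p_k})$ in the compact Grassmannian is therefore an $(n-m)$-dimensional space containing every $e_i$. Thus $s\le n-m$.

(2) The Gauss equation bounds the Ricci curvature below, and $\Delta f_i=m\langle\vec H,e_i\rangle$. Theorem A gives $\liminf_k\langle\vec H(q_k^i),e_i\rangle\ge0$. Uniform continuity transfers this to $(p_k)$.

(3) Any limit point of $(p_k)$ lies in $h^{-1}(P)$. Every point of $h^{-1}(P)$ minimizes each $f_i$, so $\Delta f_i\ge0$ there. ∎

## 4. Two complements

### 4.1. Volume doubling in place of curvature

The flow method has one feature that Section 2 lacks: it uses curvature only through volumes. Remark (ii) in [FX1, §3] notes that Theorem 3.1 there remains true under *local volume doubling*. This means that there are $a,b>0$ with
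$$
\operatorname{vol}B(x,r)\le b\operatorname{vol}B(x,r/2)\qquad(x\in M,\ 0<r<a).
$$
Here one integration by parts replaces the flow. The test function is in the spirit of the volume growth criteria for the weak maximum principle [PRS].

**Proposition D.** *Let $f\in C^2(M)$ be nonnegative, with $f\le\omega$ on $B(p,\rho)$, where $\omega>0$ and $0<\rho\le r/4$. There is $q\in B(p,r)$ with $f(q)<4\omega$ and*
$$
\Delta f(q)\ge-\frac{4\omega L}{r^2},\qquad\text{where }L=\log\Big(1+\frac{\operatorname{vol}B(p,r)}{\operatorname{vol}B(p,\rho)}\Big).
$$

*Proof.* Put $\lambda=4\omega/r$, $\tau=L/(2\omega)$ and $d_p=d(p,\cdot)$, and define
$$
u=4\omega-f-\lambda d_p,\qquad U=\{u>0\}\subset B(p,r),\qquad w=(e^{\tau u}-1)_+ .
$$
The function $w$ is Lipschitz with compact support. On $B(p,\rho)$ we have $u\ge2\omega$, so $w\ge e^L-1$. Hence $\int w\ge\operatorname{vol}B(p,r)\ge\operatorname{vol}U$. Since $|\nabla d_p|\le1$ almost everywhere,
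$$
\int w\,\Delta f=\tau\int_U(w+1)\big(|\nabla f|^2+\lambda\langle\nabla d_p,\nabla f\rangle\big)
\ge-\frac{\tau\lambda^2}4\int_U(w+1)\ge-\frac{\tau\lambda^2}2\int w .
$$
So $\Delta f(q)\ge-\tau\lambda^2/2=-4\omega L/r^2$ at some $q\in U$. Finally, $f<4\omega$ on $U$. ∎

Now assume local volume doubling, so that $L\le C\log(r/\rho)$ for $r<a$. Normalize $\inf f=0$, let $(p_n)$ be minimizing, and take $n$ large.

*Small oscillation.* Suppose the oscillation of $f$ on $B(p_n,\delta)$ tends to zero for some fixed $\delta>0$. Take
$$
\omega=\sup_{B(p_n,\delta)}f+1/n,\qquad r=\omega^{1/3},\qquad\rho=r/4 .
$$
We obtain a minimizing sequence $(q_n)$ with $d(p_n,q_n)\to0$ and $\liminf\Delta f(q_n)\ge0$. This proves the remark in [FX1].

*Bounded Hessian.* Suppose instead that $|\operatorname{Hess}f|\le A$, with $A>0$. Taylor's formula gives
$$
0\le f\big(\exp_x(-\nabla f(x)/A)\big)\le f(x)-\frac{|\nabla f(x)|^2}{2A},
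$$
so $|\nabla f|^2\le2Af$. Put $\varepsilon=f(p_n)+1/n$. Taylor's formula again gives $f\le(2+A)\varepsilon$ on $B(p_n,\sqrt\varepsilon)$. Take
$$
\omega=(2+A)\varepsilon,\qquad\rho=\varepsilon^{1/2},\qquad r=\varepsilon^{1/4}.
$$
Then $d(p_n,q_n)\to0$ and $f(q_n)\to0$, hence $|\nabla f(q_n)|\to0$. Also $\Delta f(q_n)\ge-C'\sqrt\varepsilon\log(1/\varepsilon)$, and this bound tends to zero. Thus Theorem 1.3 of [FX1] also holds with local volume doubling in place of the Ricci bound.

### 4.2. The curvature bound cannot be allowed to decay

The ordinary Omori–Yau principle still holds when $\operatorname{Ric}\ge-C(1+d(o,\cdot)^2)g$ for a fixed point $o$ (see [PRS]). For good shadows, no unbounded rate is sufficient.

**Proposition E.** *Let $G:[0,\infty)\to[0,\infty)$ be nondecreasing and unbounded. There is a complete surface with curvature at least $-G(d(o,\cdot))$, carrying a smooth function $f\ge0$ with bounded Hessian and a minimizing sequence that has no good shadow.*

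*Proof.* Choose $t_1\ge5$ and $t_{n+1}\ge t_n+6$ with $G(t_n-4)\ge n^2+1$. Take a smooth function $\alpha:\mathbb R\to[0,\infty)$ with $0\le\alpha'\le1$ that rises from $n-1$ to $n$ on $[t_n-4,t_n-2]$ and is locally constant elsewhere. Give $\mathbb R\times S^1$ the complete metric
$$
dt^2+\exp\Big(2\int_0^t\alpha\Big)\,d\theta^2,
$$
and let $o=(0,0)$. The curvature is $-(\alpha'+\alpha^2)\ge-G(|t|)\ge-G(d(o,\cdot))$.

Choose a smooth $\psi\ge0$ supported in $(-2,2)$, with $\psi(x)=2-x$ on $[-1,1]$. Set
$$
f(t,\theta)=\sum_{n\ge1}\frac{\psi(t-t_n)}n .
$$
The eigenvalues of $\operatorname{Hess}f$ are $f_{tt}$ and $\alpha f_t$. They are bounded because $\alpha=n$ on $[t_n-2,t_n+2]$. The points $p_n=(t_n,0)$ satisfy $f(p_n)=2/n\to0=\inf f$. But $\Delta f=f_{tt}+\alpha f_t=-1$ throughout $B(p_n,1)$, so $(p_n)$ has no good shadow. ∎
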